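\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pa}{\partial}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\title{Infinitesimal deformations and vanishing cycles \\ of frontals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

\begin{abstract}
We prove the frontal Mond conjecture: the frontal codimension is at most the
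frontal Milnor number, with equality for quasi-homogeneous germs. We compute the
difference of the two numbers for frontals of dimension $2$, $3$ and $4$, and we
show that no higher dimension is nice. The proof rests on the module structure of
infinitesimal integral deformations and on the ring structure of the singular
locus of the Legendre lift.
\end{abstract}

The vanishing topology of a wave front can be read off from a generating family.
The front is the discriminant of that family, and a theorem of Damon and Mond
\cite{DM} bounds the number of parameters of a versal deformation by the number
of spheres in a stable perturbation. A frontal, that is, the projection of a
possibly singular Legendre submanifold, need not have a generating family.
Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha conjectured that the same
inequality holds for frontals \cite{MNO1}\cite{MNO3}. They proved it for plane
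curves \cite{MNO2} and for wave fronts \cite{MNO3}. Here we prove the remaining
cases.

The model for this problem is Mond's conjecture on map-germs
$\C^n\to\C^{n+1}$ \cite{Mond}; see \cite{dJvS} for surfaces and \cite{Rim} for
germs of corank one with $n=3$. Results on that conjecture do not apply to
frontals, because a cuspidal edge consists of unstable points in the ordinary
sense, although it is stable as a frontal.

\medskip

The first frontal surface which is not a wave front is the folded umbrella
$$
q_1=x,\quad q_2=y^2,\quad r=xy^3 .
$$
We have $dr=p_1dq_1+p_2dq_2$ with $p_1=y^3$, $p_2=\frac32xy$, and the lift
$(p,q,r)$ is not an immersion at the origin. Next take the family
$$
q_1=x,\quad q_2=y^2,\quad r=y^3(x^2+y^2-t).
$$
For $t=0$ the germ has frontal codimension one. For $t\neq0$ two folded umbrellas
appear, joined both by the cuspidal edge and by a double curve. These two arcs
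enclose one vanishing sphere, as the conjecture predicts.

\medskip

We start from Ishikawa's discovery \cite{I} that the infinitesimal deformations
of a singular Legendre submanifold form a module over the functions on the
target. Taking generating functions identifies this module, modulo
reparametrisations, with a ring $R$ of functions on the source. When the lift has
corank at most one there is an exact sequence
$$
0\longrightarrow R\longrightarrow B\longrightarrow A\longrightarrow 0,
$$
where $B$ is the ring of the source and $A$ is the ring of the singular locus of
the lift. For a wave front $A=0$, so $R$ is Cohen--Macaulay, and this is what the
argument of Damon and Mond uses. In general $A$ measures the failure of that
property. Our main observation is that $A$ is an algebra and a complete
intersection. Its multiplication and its K\"ahler differentials produce short
resolutions of the exterior square and cube of the relevant syzygy module. This
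is enough up to dimension four. We also show that no dimension above four is
nice, whereas for wave fronts dimension five is still nice.

The reduction to the Cohen--Macaulay property of a Jacobian module is due to
\cite{FNP} for ordinary maps and to \cite{MNO3} for frontals. We redo it in the
form that we need. The use of the Buchsbaum--Rim complex follows \cite{DM}.
Bounds of the type in Proposition \ref{ext} are called tameness in the theory of
logarithmic forms, where they serve a similar purpose \cite{CDFV}\cite{W}.
Projections of open Whitney umbrellas were studied in \cite{G}\cite{BI}. We need
only a count of codimensions, which we give directly.

The results are stated in \S\ref{main}. We recall the module of infinitesimal
deformations in \S\ref{inf} and study stable frontals in \S\ref{jets}. The
algebraic core of the paper is \S\ref{powers}. It is applied to the Jacobian
module in \S\ref{jac}. Theorem \ref{Formula} is proved in \S\ref{van} and Theorem
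\ref{Nice} in \S\ref{nice}.

All mappings are holomorphic, and all dimensions are taken over $\C$.

\section{Main results.}
\label{main}

Let $S\subset\C^n$ be a finite set, $Z=\C^{n+1}$, and
$f:(\C^n,S)\to(Z,0)$ a finite map-germ. Set $B=\OO_{\C^n,S}$. A function on $Z$
and its pull-back are denoted by the same letter. We call $f$ a {\it frontal} if,
for suitable linear coordinates $(q_1,\dots,q_n,r)$, there are $p_i\in B$ with
\begin{equation}\label{contact}
dr=\sum_{i=1}^n p_i\,dq_i .
\end{equation}
The integral mapping $\tilde f=(p,q,r)$ is the {\it lift} of $f$. If it is an
immersion, $f$ is a {\it wave front}.

As in \cite{I}\cite{MNO2}\cite{MNO3}, {\it the lift is assumed to have corank at
most one} at each point of $S$. This is the hypothesis under which the frontal
codimension is defined there, and we include it in the word ``frontal''. We
assert nothing about lifts of higher corank. The corank of $f$ itself and the
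number of branches are arbitrary.

A {\it frontal unfolding} of $f$ is an unfolding $F=(f_t,t)$ which is a frontal.
We call $f$ {\it stable} if all its frontal unfoldings are $\mathcal A$-trivial.
Let $\FF(f)$ be the space of the vector fields $\pa f_t/\pa t|_{t=0}$ along $f$,
for one-parameter frontal unfoldings. The {\it frontal codimension} is
$$
\codim_{\FF}(f)=\dim\,\FF(f)/\bigl(tf(\theta_n)+wf(\theta_Z)\bigr),
$$
where $\theta_n$ and $\theta_Z$ are the modules of vector fields on the source
and on the target.

A {\it stabilisation} is a one-parameter frontal unfolding such that $f_t$ is
everywhere stable for $t\ne0$. Let $G(z,t)=g_t(z)$ be a reduced equation of its
image. The {\it frontal Milnor number} $\mu_{\FF}(f)$ is the number of spheres in
the image of $f_t$ inside a Milnor ball. By Siersma's theorem \cite{S}, as
applied in \cite[\S2]{MNO3},
\begin{equation}\label{siersma}
\mu_{\FF}(f)=\sum_{g_t(z)\neq0}\mu(g_t,z)\qquad(0<|t|\ll1),
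\end{equation}
the sum of the Milnor numbers of the critical points in the ball and off the
image. Only this formula is used below.

Following \cite{MNO3}, the dimension $n$ is {\it nice} if every frontal with
isolated instability has a stabilisation and there are only finitely many
$\mathcal A$-classes of stable frontals. The {\it frontal Mond conjecture} states
that, in the nice dimensions, a frontal of finite codimension satisfies
$\codim_{\FF}(f)\le\mu_{\FF}(f)$, with equality if $f$ is quasi-homogeneous.

Write $J(g)$ for the Jacobian ideal of a function $g$. We show the following.

\begin{Th}\label{Formula}
Let $2\le n\le4$, and let $f:(\C^n,S)\to(\C^{n+1},0)$ be a frontal of finite
codimension. Then $f$ has a stabilisation. For every stabilisation and every
reduced equation $g$ of the image of $f$,
$$
\mu_{\FF}(f)=\codim_{\FF}(f)+\dim\frac{(g)+J(g)}{J(g)} .
$$
\end{Th}

\begin{Th}\label{Nice}
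For $n=5$ there is a frontal with isolated instability and without
stabilisation. For each $n\ge6$ there are infinitely many inequivalent stable
frontals. Hence no dimension $n\ge5$ is nice.
\end{Th}

If $f$ is quasi-homogeneous, then $g\in J(g)$ by Euler's relation. The case $n=1$
of the conjecture is proved in \cite{MNO2}. Thus we obtain:

\begin{Cor}
The frontal Mond conjecture is true.
\end{Cor}

\section{Infinitesimal deformations.}
\label{inf}

We use three known facts.

\smallskip
(F1) \cite[\S3]{MNO2} An unfolding is frontal if and only if the lifts
$\tilde f_t$ form a holomorphic family of integral mappings. A vector field
$\xi=(\xi_1,\dots,\xi_n,\xi_r)$ along $f$ lies in $\FF(f)$ if and only if
$d\xi_r-\sum p_i\,d\xi_i\in\sum B\,dq_i$.

(F2) \cite[\S3]{MNO2}\cite[\S2]{MNO3} A frontal is stable if and only if its
codimension is zero. For a mono-germ this is the infinitesimal Legendre stability
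of $\tilde f$.

(F3) \cite[Theorem 2.2]{I} If a mono-germ $f$ is stable, then $\tilde f$ is an
open Whitney umbrella, so its singular locus is empty or of codimension two.
Moreover, for large $\ell$, the jet extension $j^\ell\tilde f$ is transversal to
the Legendre equivalence class of its value, in the manifold $J^\ell_I$ of jets
of integral germs of corank at most one.
\smallskip

Fix a branch of $f$ and an $(n-1)$-plane in the image of $d\tilde f$. This plane
is isotropic. Change $q$ linearly and add a polynomial of degree at most two in
$q$ to $r$. We may then assume that $p(0)=0$ and that the plane is spanned by
$\pa_{p_1},\dots,\pa_{p_j},\pa_{q_{j+1}},\dots,\pa_{q_{n-1}}$. Complete
$x=(p_1,\dots,p_j,q_{j+1},\dots,q_{n-1})$ to coordinates $(x,y)$ on the source,
and put
$$
u=q_n,\qquad v=p_n,\qquad w=r-\sum_{i\le j}p_iq_i .
$$
Then \eqref{contact} is equivalent to
\begin{equation}\label{chart}
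w=w_0(x)+\int_0^y v\,u_y\,dy,\qquad
w_{x_i}-v\,u_{x_i}=\begin{cases}-q_i&(i\le j),\\ \ \ p_i&(j<i<n).\end{cases}
\end{equation}
Thus integral germs correspond to arbitrary {\it triples} $(w_0,u,v)$, and
frontal unfoldings correspond, up to reparametrisation, to families of triples.
This is the pre-normal form of \cite{I}, after a partial Legendre transformation.

The {\it ramification module} of $f$ is
$$
R=R_f=\Bigl\{h\in B\ \Big|\ dh\in\sum B\,dq_i+\sum B\,dp_i\Bigr\}.
$$
Let $A=A_f$ be the quotient of $B$ by the ideal of maximal minors of $d\tilde f$.
It defines the singular locus $\Sigma$ of $\tilde f$. By \eqref{chart}, the
$y$-derivatives of all components of $\tilde f$ lie in $(u_y,v_y)$. So on each
branch
$$
R=\{h\mid h_y\in(u_y,v_y)\},\qquad A=B/(u_y,v_y),
$$
and $h\mapsto h_y$ gives an exact sequence of $\OO_Z$-modules
\begin{equation}\label{RBA}
0\longrightarrow R\longrightarrow B\longrightarrow A\longrightarrow0 .
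\end{equation}
The {\it generating function} of $\xi$ is $e(\xi)=\xi_r-\sum p_i\xi_i$. A change
of coordinates on $Z$ preserves $R$ and $A$, and multiplies $e$ by a unit of $R$.
If $g$ vanishes on the image of $f$, then \eqref{contact} gives
$g_{q_i}=-p_ig_r$ in $B$. Hence
\begin{equation}\label{xig}
\xi(g)=g_r\,e(\xi)\quad\text{in }B,\qquad\xi\in\theta_Z .
\end{equation}

The next lemma is the form in which we use \cite[\S6]{I}.

\begin{Lem}\label{gen}
If $\codim\Sigma\ge2$, then $e$ induces an isomorphism
$\FF(f)/tf(\theta_n)\cong R$. Hence
$$
\codim_{\FF}(f)=\dim R/e(\theta_Z),\qquad
e(\theta_Z)=\OO_Z\langle1,p_1,\dots,p_n\rangle .
$$
\end{Lem}

\Proof We work on one branch. The map $e$ vanishes on $tf(\theta_n)$. For a
family of triples, with a dot denoting $\pa/\pa t$, we have
$$
e=\dot w-v\dot u,\qquad e_y=\dot v\,u_y-\dot u\,v_y .
$$
As $\dot w_0,\dot u,\dot v$ are arbitrary, the image of $e$ is $R$. Suppose
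$e=0$. The pair $u_y,v_y$ is a regular sequence or generates $B$, so
$(\dot u,\dot v)=\gamma\,(u_y,v_y)$ for some $\gamma$. After subtracting
$tf(\gamma\pa_y)$ we have $\dot u=\dot v=\dot w=0$, and the deformation vanishes
by \eqref{chart}. \QED

\begin{Lem}\label{isol}
A frontal has finite codimension if and only if it is stable at all points of the
target near $0$ other than $0$. In that case, if $n\ge2$, it is generically
one-to-one and $\codim\Sigma\ge2$.
\end{Lem}

\Proof By (F1), $\FF(f)$ is the kernel of an $\OO_Z$-linear map of finite
modules. So the quotient defining the codimension is a stalk of a coherent sheaf,
whose support is the unstable locus by (F2). This proves the first assertion, and
(F3) gives $\codim\Sigma\ge2$. Two immersed branches with the same image are not
stable, by Lemma \ref{gen}. \QED

\begin{Lem}\label{unf}
Suppose $\codim\Sigma\ge2$, and let $F$ be a frontal unfolding of $f$ with
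parameters $t=(t_1,\dots,t_s)$. Then $t$ is a regular sequence on $R_F$, and
$$
R_F/(t)R_F=R_f,\qquad A_F/(t)A_F=A_f .
$$
If $1,p_1,\dots,p_n$ and the functions $h_l=e(\pa f_t/\pa t_l|_{t=0})$ generate
$R_f$ over $\OO_Z$, then $F$ is stable. The $h_l\in R_f$ can be prescribed
arbitrarily; in particular $f$ has a stable unfolding.
\end{Lem}

\Proof The frontal $F$ has the form \eqref{chart} with $x$ extended by $t$. Its
additional $p$-coordinates $w_{t_l}-vu_{t_l}$ restrict to the $h_l$. On a branch
where $A\ne0$, the sequence $u_y,v_y,t$ is regular. So the first assertions
follow from \eqref{RBA}. Stability follows from Nakayama's lemma and Lemma
\ref{gen}. To prescribe the $h_l$, take a family of triples which is affine in
$t$. \QED

\section{Integral jets.}
\label{jets}

For a mono-germ, let $m=\dim B/(q)B$ and $k=\dim A/\mm_ZA$. By \eqref{contact},
$r$ is integral over $(q)B$, so $m$ is the multiplicity of $\mm_ZB$. Thus $m$ and
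$k$ are $\mathcal A$-invariants. They are defined at every point of the source
and are upper semicontinuous. For a multi-germ at a point $z$ of the target, set
$$
\tau(z)=\dim R_z/\mm_zR_z .
$$
This is the sum of the values of $\tau$ on the branches.

\begin{Lem}\label{length}
For a mono-germ with $\codim\Sigma\ge2$, we have
$\dim R/(q)R=m+\dim A/(q)A$.
\end{Lem}

\Proof We may assume $A\neq0$. Since $q$ is a regular sequence on $B$, Koszul
homology gives an exact sequence
$$
0\to H_1(q;A)\to R/(q)R\to B/(q)B\to A/(q)A\to0 .
$$
After a linear change, $q_1,\dots,q_{n-2}$ is a regular sequence on $A$, with
Artinian Gorenstein quotient $\bar A$. Then $H_i(q;A)=H_i(q_{n-1},q_n;\bar A)$.
The Euler characteristic is zero, and $\dim H_2=\dim H_0$ by duality. Hence
$\dim H_1=2\dim A/(q)A$. \QED

\begin{Lem}\label{count}
Let $f$ be a stable mono-germ of any dimension.

{\rm(1)} For $c\le6$, the set $\{m+k\ge c\}$ has codimension at least $c-1$ in
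the source.

{\rm(2)} If $m+k\le5$, then $\dim R/(q)R=m+k$.

{\rm(3)} If $k\ge1$, then $m+k\ge3$. If $k\ge2$, then $m+k\ge5$.
\end{Lem}

\Proof The sets in (1) are defined by invariant conditions on jets. By (F3) their
codimensions may be computed in $J^\ell_I$.

Where $\tilde f$ is an immersion, $k=0$ and $m$ is the Milnor number of a
generating function. The types $A_m,D_m,E_m$ have codimension $m-1$, and the
remaining types have codimension at least six \cite{AGV}.

Let $\tilde f$ be singular at the origin. Then $f$ has corank $j+1$, and
$u,v,q_1,\dots,q_j$ have no linear terms. The Taylor coefficients of low order of
the triple are independent functions on $J_I^\ell$. The nearby jets with singular
lift and the same corank are given by
$$
u_y=v_y=0,\qquad u_{x_i}=0,\qquad \pa q_i/\pa x_l=0\qquad(1\le i\le l\le j).
$$
They form a submanifold of codimension $2+j+j(j+1)/2$. This is $2$ for $j=0$, $4$
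for $j=1$, and at least $7$ for $j\ge2$. For $j\ge1$ we have $m\ge4$, and for
$j\ge2$ we have $m\ge8$.

Let $j=0$, and restrict to $x=0$. Then $m-1$ is the order of $u_y$, and $k\le m-1$
is the smaller of the orders of $u_y$ and $v_y$. So the jets with given $m$ and
$k$ have codimension $m-1+k$. Also $\dim A/(q)A=k$.

Let $j=1$, and restrict to the $(x_1,y)$-plane. By \eqref{chart},
$\pa q_1/\pa y=v_yu_{x_1}-v_{x_1}u_y$ has order at least two. So the quadratic
part of $q_1$ is $ax_1^2$, where $a$ is a free coefficient of $w_0$. We have
$m=4$ if and only if $a\,u_{yy}(0)\ne0$. We have $k=1$ if and only if $u_y,v_y$
generate the maximal ideal of the plane, and then $\dim A/(q)A=1$. Both
conditions hold on a dense open subset of the stratum, where $m+k=5$. The rest of
the stratum has codimension at least five.

All assertions follow from these counts and Lemma \ref{length}. \QED

For a stable frontal with target $Z$, let $Z_c=\{z\mid\tau(z)\ge c\}$. This is an
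analytic subset of $Z$. Since $e:\theta_Z\to R$ is surjective, the subspace
$$
D(z)=\ker\,(T_zZ\to R_z/\mm_zR_z)
$$
has codimension $\tau(z)$.

\begin{Prop}\label{stable}
Let $f$ be a stable frontal of dimension $n$.

{\rm(1)} For $c\le6$ we have $\codim Z_c\ge c$, and $Z_c\setminus Z_{c+1}$ is a
manifold with tangent spaces $D(z)$.

{\rm(2)} If $n\le4$, then $g\in J(g)$ for every reduced equation $g$ of the
image.

{\rm(3)} If $n\le4$, then $A_z$ is a cyclic $\OO_{Z,z}$-module for
$z\notin Z_5$.
\end{Prop}

\Proof By \eqref{xig}, $D=\ker(e:\theta_Z\to R)$ is the module of vector fields
tangent to the image. Their values at $z$ form $D(z)$. They lift to the source by
Lemma \ref{gen}, so their flows are automorphisms of $f$. Straightening these
flows gives the following fact:

\smallskip
$(*)$ An invariant analytic germ at $z$ has dimension at least $\dim D(z)$. In
case of equality it is smooth, with tangent space $D(z)$.
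\smallskip

First take a mono-germ with $m+k=c\le5$. The image $V$ of $\{m+k\ge c\}$ is
invariant, and has codimension at least $c$ by Lemma \ref{count}. So
$\tau(0)\ge c$. On the other hand $\tau(0)\le\dim R/(q)R=c$. Hence
\begin{equation}\label{mono}
\tau(0)=m+k,\qquad V\text{ is smooth with }T_0V=D(0),\qquad r\in(q)R .
\end{equation}

(1) Let $z$ be a general point of a component $V'$ of $Z_c$. Along $V'$ near $z$,
the number of branches and their invariants $m,k$ are constant. If some branch
has $m+k\ge6$, then $\codim V'\ge6$ by Lemma \ref{count}. Otherwise $V'$ lies in
the manifold $V$ of each branch. So $T_zV'$ lies in the intersection of the
spaces $D(z)$ of the branches, which is $D(z)$. Hence
$\codim V'\ge\tau(z)\ge c$. The second assertion follows from $(*)$.

(2) By Lemma \ref{count}, every branch has $m+k\le5$. Consider the first branch,
with equation $g_1$. By \eqref{mono} we can write $r=\sum q_i\,e(\xi^{(i)})$ on
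this branch, with $\xi^{(i)}\in\theta_Z$. The vector field
$\epsilon=r\pa_r-\sum q_i\xi^{(i)}$ is tangent to the branch and vanishes at $0$.
On the $r$-axis it equals $r\pa_r$, and there $g_1$ is a unit times $r^m$. So
$\epsilon(g_1)/g_1$ is a unit.

Write $g=g_1g'$. Let $D_1$ and $D'$ be the modules of vector fields tangent to
$\{g_1=0\}$ and $\{g'=0\}$. The surjectivity of $e$ gives $\theta_Z=D_1+D'$. Thus
$\epsilon=\epsilon_1+\epsilon'$ with $\epsilon_1\in\mm_ZD_1$ and
$\epsilon'\in\mm_ZD'$. Then $\epsilon'(g_1)/g_1$ is a unit, while
$\epsilon'(g')/g'\in\mm_Z$. Hence $\epsilon'(g)/g$ is a unit.

(3) By \eqref{mono}, the sum of the numbers $m+k$ over the branches at $z$ is
$\tau(z)\le4$. By Lemma \ref{count}(3), the sum of the numbers $k$ is at most
one. \QED

\section{Exterior powers.}
\label{powers}

For a finite module $P$, write $P^{[\ell]}$ for the double dual of
$\bigwedge^\ell P$.

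\begin{Prop}\label{ext}
Let $\OO$ be a regular local $\C$-algebra. Let $A$ be a finite $\OO$-algebra
which is locally a complete intersection ring and is a perfect $\OO$-module of
grade three. Assume that $A_\pp$ is a cyclic module for every prime $\pp$ of
height at most four. Let $P$ be a finite $\OO$-module with $\pd P\le1$ and
$\Ext^1(P,\OO)\cong A$. Then
$$
\pd P^{[2]}\le2,\qquad\pd P^{[3]}\le3 .
$$
\end{Prop}

We construct complexes whose duals resolve these modules. Degrees are
homological, tensor products are over $\OO$, and permutations act with the Koszul
sign rule.

Take a free resolution $0\to P_1\to P_0\to P\to0$. Let $\Pi=[P_0^*\to P_1^*]$,
placed in degrees $1$ and $0$. Then $H_0(\Pi)\cong A$. Let $\CC\to A$ be a Tate
resolution: a quasi-isomorphism from a differential graded algebra which is free,
as a graded commutative $\OO$-algebra, on generators of non-negative degrees. Its
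module of differentials $\Omega_\CC=\Omega_{\CC/\OO}$ computes the cotangent
complex of $A$. As $A$ is locally a complete intersection, $\Omega_\CC$ is
quasi-isomorphic to a complex of finite projective $A$-modules in degrees $1$ and
$0$ \cite{Q}. Choose a chain map $\iota:\Pi\to\CC$ inducing the isomorphism on
$H_0$.

Let $\Gamma^\ell\Pi\subset\Pi^{\otimes\ell}$ be the subcomplex of symmetric
tensors. Define $T_2$ and $T_3$ as the total complexes of
$$
\Gamma^2\Pi\longrightarrow\CC,\qquad\qquad
\Gamma^3\Pi\xrightarrow{\ \Delta\ }\Pi\otimes\CC\xrightarrow{\ \delta\ }\Omega_\CC .
$$
In each case the first term keeps its degrees, and the following terms are
lowered by one and two. The first map is multiplication in $\CC$. Omitting
$\iota$ from the notation, the other two are
$$
\Delta(a\otimes b\otimes c)=a\otimes bc,\qquad
\delta(a\otimes b)=2\,(da)\,b-a\,db .
$$
On symmetric tensors, $\delta\Delta=2(da)bc-a(db)c-ab(dc)=0$. Both total
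complexes have bounded and finitely generated homology.

\begin{Lem}\label{conn}
$H_i(T_\ell)=0$ for $i<0$.
\end{Lem}

\Proof For $\ell=2$ this says that the multiplication $S^2A\to A$ is surjective.

For $\ell=3$, first replace $\Pi$ by $\CC$. We claim that
$$
\Gamma^3\CC\xrightarrow{\Delta}\CC\otimes\CC\xrightarrow{\delta}\Omega_\CC\to0
$$
is exact. For each generator $z$ of $\CC$, put
$$
\bar z=\tfrac13\,(z\otimes1+2\cdot1\otimes z),\qquad
\hat z=1\otimes z-z\otimes1 .
$$
These elements freely generate $\CC\otimes\CC$. The map $\delta$ is a derivation
over the multiplication $\CC\otimes\CC\to\CC$, with $\delta\bar z=0$ and
$\delta\hat z=-3\,dz$. So $\delta$ is surjective, and its kernel is spanned by
the monomials whose degree in the $\hat z$ is not one.

The map $\Delta$ is a homomorphism of algebras. Let $z_1,z_2,z_3$ be the three
copies of $z$ in $\CC^{\otimes3}$, and let $z_0$ be their mean. Then
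$\Delta(z_0)=\bar z$. For a monomial $\nu$ of degree $d$ in the generators,
$$
\Delta\Bigl(\sum_{i=1}^3\nu(z_i-z_0)\Bigr)
=3^{-d}\bigl((-2)^d+2\bigr)\,\nu(\hat z).
$$
The coefficient is non-zero for $d\ge2$. This proves the claim.

Hence the total complex $T_3'$ formed with $\CC$ in place of $\Pi$ is
quasi-isomorphic to $\ker\Delta$, and has no homology in negative degrees. The
cone of $\iota$ has homology only in degree two. So the cones of
$\Gamma^3\Pi\to\Gamma^3\CC$ and of $\Pi\otimes\CC\to\CC\otimes\CC$ have homology
only in degrees at least two. Therefore the cone of $T_3\to T_3'$ has homology
only in degrees at least one. Thus $H_i(T_3)\to H_i(T_3')$ is injective for
$i<0$. \QED

\begin{Lem}\label{cyc}
If $A_\pp$ is non-zero and cyclic, then $H_i(T_\ell)_\pp=0$ for $i<\ell-1$.
\end{Lem}

\Proof Localise at $\pp$. Then $A=\OO/(x_1,x_2,x_3)$ for a regular sequence $x$.
The construction of $T_\ell$ is functorial and respects quasi-isomorphisms. So we
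may replace $\CC$ by the Koszul algebra of $x$, with generators $e_1,e_2,e_3$. We
may also discard a contractible summand of $\Pi$ and assume
$$
\Pi=\Pi'\oplus W,\qquad\Pi'=[\OO^3\xrightarrow{\ x\ }\OO],
$$
where $W$ is a free module in degree one with zero differential. Choose the basis
$e_1',e_2',e_3',1'$ of $\Pi'$ so that $\iota(1')=1$ and $e_i'$ has boundary
$x_i1'$. Then $\iota(e_i')\equiv e_i$ modulo $(x)$.

The complex $\Gamma^i\Pi'$ is the Koszul complex truncated to degrees at most
$i$. It follows that $H_0(\Gamma^\ell\Pi)=A$ and
$H_1(\Gamma^3\Pi)=A\otimes W$. For $\ell=2$ the map
$H_0(\Gamma^2\Pi)\to H_0(\CC)$ is an isomorphism, and we are done.

For $\ell=3$, the complexes $\Pi\otimes\CC$ and $\Omega_\CC$ have homology only
in degrees $0$ and $1$. In these degrees, $\Delta$ and $\delta$ induce
$$
A\longrightarrow A\longrightarrow0,\qquad\qquad
A\otimes W\longrightarrow(A\otimes W)\oplus A^3\longrightarrow A^3 .
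$$
The first map on the left is an isomorphism. On the right, the first map is an
isomorphism onto $A\otimes W$. The summand $A^3$ is generated by the cycles
$e_i'\otimes1-1'\otimes\iota(e_i')$, which $\delta$ sends to the classes
$3\,de_i$. These form a basis of $H_1(\Omega_\CC)$. So both sequences are exact
at all three places. Only the homology of $\Gamma^3\Pi$ in degrees $2$ and $3$
remains. \QED

\noindent{\it Proof of Proposition \ref{ext}}:
Since $\pd A=3$, the complexes $\CC$, $\Pi\otimes\CC$ and $\Omega_\CC$ have free
resolutions in degrees at most $3$, $4$ and $4$ respectively. Together with Lemma
\ref{conn}, this shows that the minimal free resolution of $T_\ell$ lies in
degrees $0,\dots,\ell$. Dualise it and renumber, to obtain a complex of finite
free modules
$$
0\to N_\ell\to\dots\to N_1\to N_0 .
$$
Outside the support of $A$, the module $P$ is locally free, and $T_\ell$ is
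quasi-isomorphic to $\Gamma^\ell\Pi$, that is, to $\bigwedge^\ell P^*$ in degree
$\ell$. So there $N_\bullet$ resolves $\bigwedge^\ell P$. In particular
$N_\bullet$ is acyclic at the primes of height at most two. As $\ell\le3$, it is
acyclic by the lemma of Peskine and Szpiro \cite[Lemma 20.11]{E}.

Let $N=H_0(N_\bullet)$, so that $\pd N\le\ell$. The module $N$ is free at primes
of height at most two. At primes of height three or four, Lemma \ref{cyc} gives
$\pd N_\pp\le1$. At primes of height at least five,
$\depth N_\pp\ge5-\ell\ge2$. Hence $N$ is reflexive. It agrees with
$\bigwedge^\ell P$ outside a set of codimension three, so $N\cong P^{[\ell]}$.
\QED

\section{Jacobian modules.}
\label{jac}

Let $2\le n\le4$, let $f$ have finite codimension, and let $F=(f_t,t)$ be a
stabilisation. In this section $B,R,A$ are the modules of $F$, and $\OO$ is the
local ring of $Z\times\C$, of dimension $n+2$. Let $G$ be a reduced equation of
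the image $X$ of $F$, and put
$$
J=(G_{q_1},\dots,G_{q_n},G_r)\subset\OO .
$$

By Lemma \ref{isol}, $g=G|_{t=0}$ is reduced and $B$ is the normalisation of
$\OO/(G)$. The map $(q,t)$ is finite on the source, so $G$ is regular in $r$.
Therefore $G_r$ is a universal denominator: it is a non-zero-divisor of $B$, and
$G_rB\subset\OO/(G)$. Let $I\subset\OO$ be the inverse image of $G_rR$. We have
an exact sequence
\begin{equation}\label{IR}
0\longrightarrow\OO\xrightarrow{\ G\ }I\longrightarrow R\longrightarrow0 .
\end{equation}
By \eqref{xig}, $J\subset I$, and the image of $J$ in $R$ is generated by
$1,p_1,\dots,p_n$. We set
$$
M=I/J .
$$

\begin{Lem}\label{fibre}
{\rm(1)} $\dim M/tM=\codim_{\FF}(f)+\dim\bigl((g)+J(g)\bigr)/J(g)$.

{\rm(2)} $M$ vanishes on $X\setminus\{0\}$. It is a finite $\C\{t\}$-module of
rank $\mu_{\FF}(f)$.
\end{Lem}

\Proof (1) By Lemma \ref{unf}, the sequence \eqref{IR} stays exact modulo $t$,
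and $R/tR=R_f$. Since $g_r$ is a non-zero-divisor on the source of $f$, the map
$I/tI\to\OO_Z$ is injective. Call its image $I_f$. Then $M/tM=I_f/J(g)$, and
$$
I_f/\bigl((g)+J(g)\bigr)\cong R_f/e(\theta_Z).
$$
Now apply Lemma \ref{gen}.

(2) At a point $(z,t_0)\neq0$ of $X$, the frontal $f_{t_0}$ is stable. The
computation in (1) applies there, and both terms vanish, the second by
Proposition \ref{stable}(2). So $M$ vanishes at this point by Nakayama's lemma.
Outside $X$ we have $M=\OO/J$. The function $g$ has no critical points near $0$
outside $\{g=0\}$. So $M/tM$ has finite length, and $M$ is finite over $\C\{t\}$.
Its rank is the sum in \eqref{siersma}. \QED

\begin{Prop}\label{free}
$M$ is a free $\C\{t\}$-module.
\end{Prop}

\Proof Choose $a\ge1$ elements which, together with the $n+1$ given generators of
$J$, generate $I$. Let $E$ be the kernel of the resulting surjection
$\OO^{n+1}\oplus\OO^a\to I$. It is reflexive of rank $n+a$, and $M$ is the
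cokernel of the projection $E\to\OO^a$.

\smallskip
{\it The module $P=E^*$.} The module $B$ is perfect of grade one. The ring $A$ is
locally a complete intersection, and is zero or perfect of grade three. By
\eqref{RBA} and \eqref{IR}, we have $\pd E\le1$ and
$$
\Ext^1(E,\OO)\cong\Ext^2(I,\OO)\cong\Ext^2(R,\OO)\cong\Ext^3(A,\OO).
$$
So $E$ is locally free outside the support of $A$. Dualising a resolution of $E$
shows that $P$ is a second syzygy of $\Ext^3(A,\OO)$. Hence $\pd P\le1$ and
$\Ext^1(P,\OO)\cong A$.

Consider the locus where $A$ is not cyclic. By Proposition \ref{stable}, it is at
most the origin if $n=3$, and it has discrete fibres over the $t$-line if $n=4$.
In both cases its codimension is at least five. So Proposition \ref{ext} gives
\begin{equation}\label{tame}
\pd P^{[\ell]}\le\ell\qquad(0\le\ell\le n-1).
\end{equation}
For $n=2$, and for $A=0$, this holds without Proposition \ref{ext}.

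\smallskip
{\it The complex.} Form the Buchsbaum--Rim complex of $E\to\OO^a$ where $E$ is
locally free, and extend it by reflexivity. We obtain
$$
0\to C_{n+1}\to\dots\to C_1\to C_0\to M\to0,
$$
where $C_0=\OO^a$, $C_1=E$ and
$$
C_{i+1}=E^{[a+i]}\otimes(S^{i-1}\OO^a)^*
\cong P^{[n-i]}\otimes(S^{i-1}\OO^a)^*\qquad(1\le i\le n).
$$
By \eqref{tame}, $\depth C_{i+1}\ge(n+2)-(n-i)=i+2$. Also $\depth C_1\ge2$. Thus
\begin{equation}\label{depth}
\depth C_i\ge i+1\qquad\text{for all }i .
\end{equation}

The complex is exact at every non-maximal prime $\pp$. Suppose first that
$M_\pp\neq0$. By Lemma \ref{fibre}(2), $G\notin\pp$, so $E_\pp$ is free. The
support of $M$ has codimension $n+1=\operatorname{rank}E-a+1$, so the
Buchsbaum--Rim complex is exact \cite[Theorem A2.10]{E}.

Suppose next that $M_\pp=0$. Then $E_\pp=E'\oplus\OO_\pp^a$, with $E'$ of rank
$n$. The complex splits into summands $E'^{[i]}\otimes K^{(i)}_\bullet$,
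$0\le i\le n$, where $K^{(i)}_\bullet$ is a complex of vector spaces over $\C$.
Each $K^{(i)}_\bullet$ is exact, as one sees at the generic point, where $E'$ is
free.

So the homology of $C_\bullet$ in positive degrees has finite length. By
\eqref{depth} and the acyclicity lemma, $C_\bullet$ resolves $M$. Chasing depths
along this resolution with \eqref{depth} shows that $M$ has no non-zero submodule
of finite length. As $M$ is finite over $\C\{t\}$, it is free. \QED

\section{Codimension and vanishing cycles.}
\label{van}

\noindent{\it Proof of Theorem \ref{Formula}}:
By Lemmas \ref{isol} and \ref{unf}, $f$ has a stable unfolding $F$ with a
parameter space $\C^s$. Let $Z_c\subset Z\times\C^s$ be the sets attached to $F$.
By Proposition \ref{stable}(1),
$$
\dim Z_6\le n+1+s-6<s .
$$
So, by Sard's theorem, almost every $t$ lies outside the image of $Z_6$ and is a
regular value of the projections $Z_c\setminus Z_{c+1}\to\C^s$, $1\le c\le5$. For
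such $t$, and any point $z$ of the image of $f_t$, the tangent space of
$Z\times\{t\}$ is transversal to $D(z)$. Hence it maps onto $R_z/\mm_zR_z$, and
$f_t$ is stable at $z$ by Lemmas \ref{gen} and \ref{unf}.

The unstable locus of the family is analytic, and finite over $\C^s$ by Lemma
\ref{isol}. Its image is therefore a proper analytic subset. A general line
through the origin of $\C^s$ gives a stabilisation.

Now take any stabilisation. Any reduced equation $g$ extends to a reduced
equation $G$ of its image. By Proposition \ref{free}, the rank of $M$ is
$\dim M/tM$. Lemma \ref{fibre} gives the formula. \QED

\section{Nice dimensions.}
\label{nice}

\noindent{\it Proof of Theorem \ref{Nice}}:
In \eqref{chart} take $n=2$, $j=1$, and write $x=p_1$. For
$\lambda\ne\pm\frac23$, let $f_\lambda$ be the frontal with triple
$$
w_0=\lambda x^4,\qquad u=y^2-x^2,\qquad v=xy .
$$
Then
$$
q_1=-\bigl(4\lambda x^3+2x^2y+\tfrac23y^3\bigr),\qquad q_2=u,\qquad
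4r=3xq_1+2vu .
$$
We have $A=\C$ and $R=\C+\C x+(x,y)^2$. On the lines $y=\pm x$, where $u$
vanishes, $q_1=-(4\lambda\pm\frac83)x^3$. So $f_\lambda$ is finite with $m=6$.
Since $r\in(q)R$, Lemma \ref{length} gives $\tau(0)=7$.

The classes of $1,x,v$ are independent in $R/\mm_ZR$. By Lemma \ref{unf},
$f_\lambda$ has a stable unfolding $F_\lambda:(\C^6,0)\to(\C^7,0)$ with four
parameters $t_1,\dots,t_4$. We can choose it to depend holomorphically on
$\lambda$ near a fixed value $\lambda_0$.

\smallskip
{\it The case $n\ge6$.} The local algebra $\C\{x,y\}/(q_1,u)$ and the image of
$R$ in it are $\mathcal A$-invariants of $F_\lambda$. They determine the
homogeneous ideal $(q_1,u)$ and the linear form $x$, up to linear changes and
scaling. So they determine the ratio $(3\lambda+2)/(3\lambda-2)$ of the values of
$q_1/x^3$ on the two lines $u=0$, up to inversion. Hence $F_\lambda$ determines
$\lambda$ up to sign. The same is true for the stable frontals
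$F_\lambda\times\mathrm{id}_{\C^{n-6}}$.

\smallskip
{\it The case $n=5$.} Let $F=F_{\lambda_0}$. The family $(F_\lambda,\lambda)$ is
a frontal unfolding of $F$, so it is trivial. Therefore the inequivalent germs
$F_\lambda$ occur at points of $F$ tending to the origin, and $Z_7(F)$ contains a
curve through $0$. By Proposition \ref{stable}(1), $\dim Z_6(F)\le1$.

Choose a general linear form $t$ on $\C^7$ close to $t_4$. The hyperplane
$H=\{t=0\}$ meets $Z_6(F)$ only at $0$. Away from $0$ it is transversal to each
$Z_c\setminus Z_{c+1}$ with $c\le5$. Let $f:(F^{-1}(H),0)\to(H,0)$ be the
restriction of $F$. Since $t$ is close to $t_4$, it is a frontal of dimension
five, the singular locus of its lift has codimension two, and $F$ is a frontal
unfolding of it. As in \S\ref{van}, $f$ is stable away from the origin.

Let $(f_s,s)$ be any one-parameter frontal unfolding of $f$. Add the two
deformations of the triple of $f$ given by $F$ and by $f_s$. This gives a frontal
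unfolding $F'$ with parameters $(t,s)$, which restricts to $F$ on $s=0$ and to
$(f_s,s)$ on $t=0$. Since $F$ is stable, $F'$ is a trivial unfolding of $F$. So
$\dim Z_7(F')\ge2$, and $Z_7(F')\cap\{t=0\}$ contains a curve through the origin.
This curve meets $\{s=0\}$ only at the origin.

By Lemma \ref{unf}, for every small $s\ne0$ the frontal $f_s$ has a point with
$\tau\ge7$. But $e(\theta_H)$ has only six generators, so $f_s$ is not stable at
that point. Hence $f$ has no stabilisation. \QED

\end{document}
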